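\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}

\title{A criterion for the anti-maximum principle\\ and the size of its interval of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\Delta_p u=\lambda|u|^{p-2}u+f$ in a bounded Lipschitz domain, where $p>1$ and $f$ is a nonnegative function or measure. We prove that the anti-maximum principle holds if and only if an explicit quantity $\K(f)$, built from two potentials of $f$, is finite. Equivalently, $(-\Delta_p)^{-1}f$ must be dominated by a multiple of the first eigenfunction $\varphi_1$. The length of the interval of validity within $(\lambda_1,\lambda_2)$ equals $\K(f)^{-1}\int\varphi_1\,df$ up to constant factors independent of $f$. In particular, in a polygon the principle holds for all bounded $f$ exactly when every angle exceeds $\pi(1-1/\sqrt{2p})$.
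\end{abstract}

\section{Introduction}

Let $p>1$ and let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain. We are concerned with the sign of weak solutions $u\in\W(\Omega)$ of
\begin{equation}\label{D}\tag{$\mathcal D_\lambda$}
\left\{\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u+f&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The source $f$ is any nonzero nonnegative element of $W^{-1,p'}(\Omega)$, and so it is a Radon measure. Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\Delta_p$. The eigenvalue $\lambda_1$ is simple, \cite{Li}, and $\varphi_1>0$ denotes its eigenfunction with $\|\varphi_1\|_p=1$. The problem \eqref{D} is solvable for every $\lambda\in(\lambda_1,\lambda_2)$, \cite{FNSS}.

Solutions are positive for $\lambda<\lambda_1$. Let $\lambda_f\in[\lambda_1,+\infty]$ be the largest value with the property
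\begin{enumerate}[leftmargin=4em,label={$\mathcal{(AMP)}$}]
\item\label{AMP} for $\lambda_1<\lambda<\lambda_f$, all solutions of \eqref{D} are negative a.e.\ in $\Omega$.
\end{enumerate}
We say that the \textit{anti-maximum principle holds for} $f$ if $\lambda_f>\lambda_1$. For regular data this was discovered by Cl\'ement \& Peletier \cite{CP} when $p=2$, and extended to $p>1$ by Fleckinger et al.\ \cite{FGTT}. Two questions arise at once: for which $f$ and $\Omega$ does the principle hold, and how large is $\lambda_f-\lambda_1$?

Concerning the first question, in smooth domains it suffices that $f\in L^q(\Omega)$ with $q>N$, \cite{BT}. More is known for $p=2$. The space $L^N$ is not sufficient, \cite{Sw}, certain Morrey spaces are, \cite{Bo}, and corners of $\partial\Omega$ can destroy the principle, \cite{Bi}. For linear operators on Banach lattices, Arora \& Gl\"uck \cite{AG} characterized its validity for all sources by domination by the principal eigenvector.

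Concerning the second question, a lower bound in terms of $L^q$-norms was found in \cite{FHT} for $p=2$. For $p>1$, Bobkov, Dr\'abek \& Ilyasov \cite{BDI} proved that $\lambda_f<\lambda_f^*$ whenever $\lambda_f^*<\lambda_2$, where $\lambda_f^*$ is the least Rayleigh quotient of functions annihilated by $f$. Recently, Bobkov \cite{Bo} showed that $\lambda_f$ stays away from $\lambda_1$ as long as $\int f\varphi_1\,dx/\|f\|_q$ stays away from zero. He observed that this condition is not necessary, and posed the problem of finding a quantitative lower bound for $p\ne2$.

\medskip
The purpose of this paper is to answer both questions for all $p$, $\Omega$ and $f$ as above. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$, $D=2\operatorname{diam}\Omega$, $\Omega(z,r)=\Omega\cap B(z,r)$, and let
$$
\mathbf W_f(x,r)=\int_0^r\left(\frac{f(B(x,s))}{s^{N-p}}\right)^{\frac1{p-1}}\frac{ds}s
$$
be the Wolff potential. Define
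\begin{equation}\label{K}
\K(f):=\sup_{z\in\partial\Omega}\int_0^D\frac{\int_{\Omega(z,r)}\varphi_1\,df}{\int_{\Omega(z,r)}\varphi_1^p\,dx}\,r^{p-1}\,dr
+\sup_{x\in\Omega}\left(\frac{\mathbf W_f(x,d(x)/2)}{\varphi_1(x)}\right)^{p-1}\in(0,+\infty].
\end{equation}
We write $A\asymp B$ if $cB\le A\le CB$ with positive constants depending only on $p$ and $\Omega$.

\begin{thm}\label{thm:1}
Let $p>1$ and $\Lambda>\lambda_1$. There exist $c=c(p,\Omega)>0$ and $C=C(p,\Omega,\Lambda)$ such that the following assertions hold for every $f$:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\lambda>\lambda_1$ and $(\lambda-\lambda_1)\K(f)\le c\int_\Omega\varphi_1\,df$, then every solution of \eqref{D} satisfies
$$
-u\asymp\left(\frac{\int_\Omega\varphi_1\,df}{\lambda-\lambda_1}\right)^{\frac1{p-1}}\varphi_1\quad\text{in }\Omega.
$$
\item If $\lambda\in(\lambda_1,\Lambda]$ and $(\lambda-\lambda_1)\K(f)>C\int_\Omega\varphi_1\,df$, then every solution of \eqref{D} changes sign.
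\end{enumerate}
Consequently, the anti-maximum principle holds for $f$ if and only if $\K(f)<+\infty$, and
\begin{equation}\label{main}
\min\{\lambda_f,\lambda_2\}-\lambda_1\asymp\frac1{\K(f)}\int_\Omega\varphi_1\,df.
\end{equation}
\end{thm}

The quantity $\K(f)$ can also be read off from the uniquely solvable problem at $\lambda=0$.

\begin{thm}\label{thm:2}
Let $v\in\W(\Omega)$ solve $-\Delta_pv=f$. Then $\K(f)\asymp\|v/\varphi_1\|_\infty^{p-1}$. In particular, the anti-maximum principle holds for $f$ if and only if $v/\varphi_1$ is bounded.
\end{thm}

In smooth domains, the first term of \eqref{K} reduces to the classical Poisson integral of $f$, whatever the value of $p$.

\begin{cor}\label{cor:1}
Let $\Omega$ be of class $C^{1,\delta}$. Then
$$
\K(f)\asymp\sup_{z\in\partial\Omega}\int_\Omega\frac{d(y)}{|y-z|^N}\,df(y)+\sup_{x\in\Omega}\left(\frac{\mathbf W_f(x,d(x)/2)}{d(x)}\right)^{p-1}.
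$$
In particular, $\lambda_f\ge\lambda_1+c\,\|f\|_{L^{N,1}}^{-1}\int_\Omega f\varphi_1\,dx$ for $f$ in the Lorentz space $L^{N,1}(\Omega)$, while $\lambda_f=\lambda_1$ for some $f\in L^N(\Omega)$.
\end{cor}

For bounded sources we obtain a characterization of the admissible domains.

\begin{cor}\label{cor:2}
The anti-maximum principle holds for all bounded $f$ if and only if
\begin{equation}\label{dini}
\sup_{z\in\partial\Omega}\int_0^D\left(\frac r{\sup_{\Omega(z,r)}\varphi_1}\right)^{p-1}dr<+\infty.
\end{equation}
A planar polygon satisfies \eqref{dini} if and only if all its interior angles exceed $\pi(1-1/\sqrt{2p})$. In particular, a square does so if and only if $p<2$.
\end{cor}

The proofs in \cite{Bo,BT,FGTT} rest on $C^1(\overline\Omega)$-compactness and the Hopf lemma, and neither is available here. Instead, we show that the part of $f$ lying near a boundary point at a given scale changes the ratio $u/\varphi_1$ at smaller scales by an amount \textit{linear} in $f$, although the equation is nonlinear. This is achieved by combining test functions of Picone type, \cite{AH,DS}, with a boundary Harnack inequality of Lewis \& Nystr\"om \cite{LN2}. Summation of $p$-harmonic replacements over scales goes back to the interior theory, \cite{KK,TW}. A related iteration was used in \cite{AKS} to obtain a boundary Harnack principle with bounded right-hand side in domains with small Lipschitz constant.

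Section \ref{sec:prop} collects known facts and simple properties of $\K(f)$. Section \ref{sec:aux} contains the potential estimates. The results stated above are proved in Section \ref{sec:proofs}, and Section \ref{sec:disc} is devoted to remarks.

\section{Some properties of $\K(f)$}\label{sec:prop}

The letters $c,C,\gamma$ denote positive constants which depend only on $p,\Omega,\Lambda$ and may change from line to line. We put $v^\pm=\max\{\pm v,0\}$. Sobolev functions are taken quasicontinuous, so that inequalities valid a.e.\ are also valid $f$-a.e. Their suprema and infima are essential. Given an open set $U$, we denote by $v_U$ the $p$-harmonic function in $U$ with $v_U-v\in\W(U)$. The comparison principle, the Caccioppoli and Harnack inequalities (see \cite{HKM}), and interior $C^{1,\alpha}$-estimates are used freely.

For $a,b\in\mathbb R^N$, put $\sigma(a)=|a|^{p-2}a$ and
$$
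\E(a,b)=(\sigma(a)-\sigma(b))\cdot(a-b),\qquad R(a,b)=|a|^p-|b|^p-p\,\sigma(b)\cdot(a-b).
$$
By homogeneity, strict convexity and Taylor's formula,
\begin{gather}
\E(a,b)\asymp R(a,b)\asymp(|a|+|b|)^{p-2}|a-b|^2,\label{alg1}\\
|(\sigma(b)-\sigma(a))\cdot a-(p-1)\sigma(a)\cdot(b-a)|\le C\E(a,b).\label{alg2}
\end{gather}
From \eqref{alg1} and H\"older's inequality we get
\begin{equation}\label{mon}
\|\nabla(v_1-v_2)\|_p^{\max\{2,p\}}\le C\int\E(\nabla v_1,\nabla v_2)\,dx\quad\text{if }\|\nabla v_1\|_p,\|\nabla v_2\|_p\le C.
\end{equation}
Picone's identity reads $|\nabla\psi|^p-\sigma(\nabla v)\cdot\nabla(\psi^pv^{1-p})=R(\nabla\psi,\frac\psi v\nabla v)\ge0$. By density and Fatou's lemma, it implies that if $v\in\W(\Omega)\setminus\{0\}$ and $\nu=-\Delta_pv\ge0$, then
\begin{equation}\label{pic}
\int_\Omega|\nabla\psi|^p\,dx\ge\int_\Omega\psi^pv^{1-p}\,d\nu\quad\text{for }0\le\psi\in\W(\Omega).
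\end{equation}

We rely on three deeper results.
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{A} (\cite{KM,TW}.) If $v\ge0$ and $-\Delta_pv=f\ge0$ in $B(x,3r)$, then the lower semicontinuous representative of $v$ satisfies $v(x)\ge c\,\mathbf W_f(x,r)$.
\item\label{B} (\cite{Ha}, extending \cite{KM}.) If $-\Delta_pv\le f$ in $B(x,4r)$, where $f\ge0$, then
$$
\sup_{B(x,r)}v\le Cr^{-N/p}\|v^+\|_{L^p(B(x,2r))}+C\sup_{y\in B(x,r)}\mathbf W_f(y,2r).
$$
\item\label{C} (\cite{LN1} and \cite[Theorem 2]{LN2}.) There are $r_0>0$ and $\theta\in(0,1/4)$ with the following property. Let $z\in\partial\Omega$, $r\le r_0$, and let $0<v_1\le v_2$ be $p$-harmonic in $\Omega(z,r)$ and vanish continuously on $\partial\Omega\cap B(z,r)$. Then $|\nabla v_1|\asymp v_1/d$ in $\Omega(z,\theta r)$, and
$$
\sup_{\Omega(z,\theta r)}\frac{v_2-v_1}{v_1}\le C\inf_{\Omega(z,\theta r)}\frac{v_2-v_1}{v_1}.
$$
\end{enumerate}

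It is convenient to replace $\varphi_1$ by a function which is $p$-harmonic near $\partial\Omega$. Fix a ball $B_0\Subset\Omega$, put $g=\mathbf 1_{B_0}$, and let $h\in\W(\Omega)$ solve $-\Delta_ph=g$. We assume that $2r_0<\operatorname{dist}(B_0,\partial\Omega)$. For $z\in\partial\Omega$ and $r\le D$, let $h_{z,r}=\sup_{\Omega(z,r)}h$. By the Carleson estimate and Harnack chains (see \cite{LN1}), $h_{z,2r}\le Ch_{z,r}$, and $h(x)\asymp h_{z,r}$ at points $x\in\Omega(z,r)$ with $d(x)\asymp r$. Hence $\int_{\Omega(z,r)}h^p\,dx\asymp r^Nh_{z,r}^p$. Define
$$
\mu_f(z,r)=\frac{r^{p-N}}{h_{z,r}^p}\int_{\Omega(z,r)}h\,df,\qquad
K(f)=\sup_{z\in\partial\Omega}\int_0^D\mu_f(z,r)\frac{dr}r+\sup_{x\in\Omega}\left(\frac{\mathbf W_f(x,d(x)/2)}{h(x)}\right)^{p-1}.
$$
Corollary \ref{cor:h} below shows that $h\asymp\varphi_1$, and thus $K\asymp\K$. To \textit{rescale at} $(z,r)$ means to change the units of length and of function values so that $r=h_{z,r}=1$. The quantity $\mu_f$ is invariant under this operation.

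\begin{lemma}\label{lem:K}
The functional $K$ is monotone, $1$-homogeneous, and $K(f_1+f_2)\le C(K(f_1)+K(f_2))$. Moreover, the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\int_\Omega h\,df\le CK(f)$, and $\sum_{j\ge0}\mu_f(z,\theta^jr)\le CK(f)$ for $r\le r_0$.
\item $K(h^{p-1}\mathbf 1_E)\le C|E|^\gamma$ for any measurable $E\subset\Omega$.
\item Let $r_j\to0$ be a fixed geometric sequence and $\kappa\in(0,1/2)$. If $\int_\Omega h\,df$, $\sum_j\mu_f(z,r_j)$ and $\mathbf W_f(x,\kappa d(x))/h(x)$ are bounded by $C$ for all $z$ and $x$, then $K(f)\le C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statements are evident. Assertions (i) and (iii) follow from $\mu_f(z,r)\le C\mu_f(z,s)$ for $r\le s\le2r$, and from covering $B(x,d(x)/2)$ by boundedly many balls of radius $\kappa d(x)/4$. For $f=h^{p-1}\mathbf 1_E$, both $\mu_f(z,r)$ and $h(x)^{1-p}r^{p-N}f(B(x,r))$, $r\le d(x)/2$, are at most
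$$
Cr^{p-N}\min\{r^N,|E|\}\le Cr^{p-N\gamma}|E|^\gamma.
$$
Taking $\gamma<\min\{1,p/N\}$, we get (ii).
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Estimates in terms of $K(f)$}

In the next two lemmas, $U=\Omega(z,r)$ with $z\in\partial\Omega$ and $r\le r_0$, and $w\in W^{1,p}(U)$ satisfies, for one choice of sign,
\begin{equation}\label{loc}
-\Delta_pw=\pm f\quad\text{and}\quad h/2\le w\le2h\quad\text{in }U.
\end{equation}

\begin{lemma}\label{lem:step}
Let $y\in\partial\Omega$ and $V=\Omega(y,\theta r)\subset U$. Then $|w_U-w_V|\le C\mu_f(z,r)\,h$ in $\Omega(y,\theta^2r)$.
\end{lemma}
\begin{proof}
Rescale at $(z,r)$ and write $\ell=w_U$, $V'=\Omega(y,\theta^2r)$. By comparison, $h/2\le\ell\le2h$, $\pm(w-\ell)\ge0$, and $w_V$ lies between $\ell$ and $w$. Put $t=\inf_{V'}|\log(w_V/\ell)|$. By \ref{C}, $|w_V-\ell|\le Cth$ in $V'$, so it remains to estimate $t$.

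Let $X$ be the larger and $Y$ the smaller of the functions $w,\ell$, and put $\tau=\min\{\log(X/Y),t\}$. Then $\tau=t$ in $V'$. Test the equation for $X$ with $X\tau$ and the equation for $Y$ with $X^pY^{1-p}\tau$. Both functions belong to $\W(U)$, being Lipschitz functions of $(w,\ell)$ bounded by $C|w-\ell|$. Subtracting, we get
$$
\int_U\tau R\Big(\nabla X,\frac XY\nabla Y\Big)dx+\int_{\{\tau<t\}}X^p\,\E(\nabla\log X,\nabla\log Y)\,dx\le Ct\,\mu_f(z,r).
$$
With $a=|\nabla\ell|$ and $b=\ell|\nabla\tau|$, this and \eqref{alg1} give $\int_U(a+b)^{p-2}b^2\,dx\le Ct\,\mu_f(z,r)$. Next, test $\Delta_p\ell=0$ with $\ell\tau^2$:
$$
\int_U\tau^2a^p\,dx\le2\int_U\tau a^{p-1}b\,dx\le\frac12\int_U\tau^2a^p\,dx+C\int_U(a+b)^{p-2}b^2\,dx.
$$
Here we used Young's inequality where $b\le a$, and $\tau\le\log4$ where $b>a$. Consequently, $t^2\int_{V'}a^p\,dx\le Ct\,\mu_f(z,r)$. Since $\ell\ge h/2$ and $\ell$ vanishes on $\partial\Omega$, Poincar\'e's inequality yields $\int_{V'}a^p\,dx\ge c$. Thus $t\le C\mu_f(z,r)$.
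\end{proof}

\begin{lemma}\label{lem:local}
If $\kappa:=K(f)\le1$, then $|w-w_U|\le C\kappa^\gamma h$ in $\Omega(z,\theta^3r)$.
\end{lemma}
\begin{proof}
Take $x\in\Omega(z,\theta^3r)$ and a nearest point $y\in\partial\Omega$. Put $U_0=U$ and $U_j=\Omega(y,\theta^jr)$ for $j\ge1$. Choose $J\ge1$ with $\theta^{J+2}r<2d(x)\le\theta^{J+1}r$, and let $\ell=w_{U_J}$. Applying Lemma \ref{lem:step} to the pairs $U_j,U_{j+1}$ and summing by Lemma \ref{lem:K} (i), we obtain
$$
|w_U-\ell|\le C\kappa h\quad\text{in }B(x,d(x)).
$$

Rescale at $(y,\theta^Jr)$, so that $d(x)\asymp h(x)\asymp1$. The Caccioppoli inequality in $\Omega(y,2\theta^Jr)\subset U$ bounds $\nabla w$, and hence $\nabla\ell$, in $L^p(U_J)$. Testing with $w-\ell$ gives $\int_{U_J}\E(\nabla w,\nabla\ell)\,dx\le C\kappa$. Therefore, $\|w-\ell\|_{L^p(U_J)}\le C\kappa^\gamma$ by \eqref{mon}. Since $|\nabla\ell|\le C$ in $B(x,d(x)/2)$, the estimate \ref{B} for $\pm(w-\ell(x))$ gives, for $\delta\le d(x)/8$,
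\begin{equation}\label{delta}
0\le\pm(w-\ell)\le C\big(\delta+\delta^{-N/p}\kappa^\gamma+\kappa^{\frac1{p-1}}\big)\quad\text{in }B(x,\delta).
\end{equation}
It remains to take $\delta$ proportional to a small power of $\kappa$.
\end{proof}

We now remove the a priori bounds in \eqref{loc}.

\begin{prop}\label{prop:barrier}
There is $\varepsilon_0>0$ such that if $K(f)\le\varepsilon_0$, then the solution $w\in\W(\Omega)$ of $-\Delta_pw=g\pm f$ satisfies $|w-h|\le h/2$.
\end{prop}
\begin{proof}
Let $\kappa=K(f)\le1$, and let $w$ denote the minimizer over $\W(\Omega)$ of the strictly convex coercive functional
$$
\frac1p\int_\Omega|\nabla v|^p\,dx-\int_\Omega gv\,dx-\int_\Omega\min\{\pm(v-h),h/2\}\,df.
$$
The functions $3h/2$ and $h/2$ are a super- and a subsolution of $-\Delta_pv=g$. Hence truncation at $h\pm h/2$ does not increase the functional, and so $\pm(w-h)\le h/2$. One-sided variations show that $-\Delta_pw=g\pm\tilde f$ with $0\le\tilde f\le f$. In particular, $\pm(w-h)\ge0$. Testing with $w$ and $w-h$, and using \eqref{mon} and Lemma \ref{lem:K} (i), we get $\|w-h\|_p\le C\kappa^\gamma$.

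Let $U=\Omega(z,r_0)$, $z\in\partial\Omega$. Since $w_U$ lies between $h$ and $w$, \ref{C} implies that $|w_U-h|\le C\kappa^\gamma h$ in $\Omega(z,\theta r_0)$. By Lemma \ref{lem:local}, $|w-h|\le C\kappa^\gamma h$ in $\{d<\theta^3r_0\}$. On the remaining compact set the same bound follows from \ref{B} as in \eqref{delta}, with $h$ in place of $\ell$ and an extra term $C\delta^{p'}$ due to $g$.

Thus $|w-h|\le h/4$ for small $\kappa$. The truncation in the functional is then inactive under small variations from $C_0^\infty(\Omega)$, and so $\tilde f=f$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $\eta>0$ such that if $|E|\le\eta$, $0\le v\in\W(\Omega)$, and $-\Delta_pv\le\Lambda\mathbf 1_Ev^{p-1}+f$, then $v\le CK(f)^{\frac1{p-1}}h$.
\end{lemma}
\begin{proof}
By homogeneity, it suffices to show that $v\le2h$ if $K(f)\le\eta$. Let $w\in\W(\Omega)$ solve
$$
-\Delta_pw=g+f+(\Lambda\mathbf 1_E+\eta)(2h)^{p-1}.
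$$
For small $\eta$, Lemma \ref{lem:K} and Proposition \ref{prop:barrier} give $h\le w\le2h$. Put $\psi=\max\{v,w\}$ and $\zeta=\psi^p-w^p$. Apply \eqref{pic} to the supersolution $w$, noting that it is an equality for the function $w$ itself. Then test the inequality for $v$ with $\zeta\psi^{1-p}$ and use Picone's identity. We arrive at
$$
\int_\Omega(\Lambda\mathbf 1_E+\eta)\zeta\,dx+\int_\Omega\frac{\zeta\,df}{w^{p-1}}
\le\int_\Omega(|\nabla\psi|^p-|\nabla w|^p)\,dx
\le\int_\Omega\Lambda\mathbf 1_E\zeta\,dx+\int_\Omega\frac{\zeta\,df}{\psi^{p-1}}.
$$
Hence $\zeta=0$, that is, $v\le w$.
\end{proof}

\begin{cor}\label{cor:h}
If $0\le v\in\W(\Omega)$ and $-\Delta_pv\le\Lambda v^{p-1}$, then $v\le C\|v\|_p\,h$. Moreover, $\varphi_1\asymp h$ and $\K\asymp K$.
\end{cor}
\begin{proof}
Moser's iteration gives $v\le C\|v\|_p$. Apply Lemma \ref{lem:upper} with a fixed thin boundary layer $E$ and $f=C\|v\|_p^{p-1}\mathbf 1_{\Omega\setminus E}$. The inequality $\varphi_1\ge ch$ follows from $-\Delta_p\varphi_1\ge cg$.
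\end{proof}

\subsection{Estimates for $K(f)$}

Fix $z\in\partial\Omega$ and coordinates centred at $z$ in which $\Omega$ is locally given by $x_N>G(x')$ with a Lipschitz function $G$. Put $Q_r=\{|x'|<r,\ 0<x_N-G(x')<r\}$. There is $L=L(\Omega)\ge1$ such that $\Omega(z,r/L)\subset Q_r\subset\Omega(z,Lr)$ for small $r$. The next lemma is a converse of Lemma \ref{lem:step}.

\begin{lemma}\label{lem:converse}
There are $r_1>0$ and $\beta\in(0,p-1)$ such that the following assertions hold for $r\le r_1$, $v\in W^{1,p}(Q_{5r})$, and a nonnegative measure $f$ on $Q_{5r}$:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Delta_pv=f$ and $0\le v\le h$, then $v\le(1-c\mu_f(z,r/L))\,h$ in $Q_r$.
\item If $-\Delta_pv=f$ and $h\le v\le Mh$, then $\mu_f(z,r/L)\le CM^{p-1-\beta}\big(\inf_{Q_r}(v/h)^\beta-1\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1.} Rescale at $(z,r)$. Replace $v$ by $v_S$ in the shell $S=Q_5\setminus\overline{Q_1}$. The new function is still a subsolution in case (i) and a supersolution in case (ii). It lies between $v$ and $h$, and its measure in $Q_1$ is unchanged. So we may assume that $v$ is $p$-harmonic in $S$. Put $\rho=v/h$, $S'=Q_4\setminus\overline{Q_2}$, and $t=\sup_{S'}|\rho-1|$. We claim that
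\begin{equation}\label{shell}
|\rho-1|\ge ct\quad\text{and}\quad|\nabla v-\nabla h|\le Ct|\nabla h|\quad\text{in }S'.
\end{equation}
This is trivial if $v\equiv0$ in $S$, so let $v>0$ there. By \ref{C}, $|\nabla h|\asymp h/d$, and $|\rho-1|$ satisfies the Harnack inequality in balls of a fixed size centred on $\partial\Omega\cap\overline{S'}$.

The same holds in interior balls of radius $cd$. Indeed, if $\rho$ is large somewhere in such a ball, this follows from the Harnack inequality for $v$ and $h$. Otherwise $|\nabla v|\le C|\nabla h|$, and $v-h$ solves a uniformly elliptic linear equation with the matrix $\int_0^1D\sigma(s\nabla v+(1-s)\nabla h)\,ds$. A chain of balls now gives the first bound in \eqref{shell}, and also $|\rho-1|\le Ct$ in a slightly larger shell.

If $t\ge t_0>0$, the second bound follows from $|\nabla v|\le Cv/d$. If $t<t_0$ and $t_0$ is small, then $C^{1,\alpha}$-estimates and interpolation give $|\nabla v-\nabla h|\le|\nabla h|/2$. The matrix above is then H\"older continuous on the scale $d$, and the second bound follows from the Schauder estimate.

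By \eqref{shell} and comparison in $Q_3$, we have there $\rho\le1-ct$ in case (i) and $\rho\ge1+ct$ in case (ii). It remains to bound $\mu_f$ in terms of $t$. Let $\eta\ge0$ be a Lipschitz cut-off function equal to $1$ in $Q_2$ and to $0$ in $\Omega\setminus Q_4$. Note that $h\le C$ in $Q_4$ and $\|\nabla h\|_{L^p(Q_4)}\le C$.

\textit{Step 2.} Consider case (i). Put $a=\nabla h$ and $e=\nabla v-\rho\nabla h$. Test the equation for $v$ with $\eta v$ and the equation for $h$ with $\eta h\rho^p$. By \eqref{shell},
\begin{equation}\label{Rt}
\int\eta R(\rho a+e,\rho a)\,dx\le-\int v\,(\sigma(\nabla v)-\sigma(\rho\nabla h))\cdot\nabla\eta\,dx\le Ct.
\end{equation}
Let $\chi(\rho)=1-(p-1)(1-\rho)-A(1-\rho)^2$. Testing the two equations with $\eta h$ and $\eta h\chi(\rho)$, respectively, we similarly get
$$
\int\eta h\,df\le\int\eta I\,dx+Ct,\qquad I:=\chi(\rho)|a|^p+\chi'(\rho)\sigma(a)\cdot e-\sigma(\rho a+e)\cdot a.
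$$
We show that $I\le CR(\rho a+e,\rho a)$ if $A=A(p)$ is large. By homogeneity, let $|a|=1$. If $|e|\le1/8$ and $\rho\le1/2$, then $I\le C_0-A/8\le0$, where $C_0$ does not depend on $A$. If $|e|\le1/8$ and $\rho>1/2$, then Taylor's formula gives
$$
I\le(C_0-A)(1-\rho)^2+(2A+C_0)(1-\rho)|e|+C_0|e|^2\le C|e|^2.
$$
If $|e|>1/8$, then $I\le C|e|^p$. In each case the desired bound follows from \eqref{alg1}. Together with \eqref{Rt}, it yields $\mu_f(z,r/L)\le Ct$, which proves (i).

\textit{Step 3.} Consider case (ii). Now put $a=\nabla\log h$ and $b=\nabla\log v$. Testing the equations with $\eta h\rho^{\beta+1-p}$ and $\eta h\rho^\beta$, we obtain
$$
\int\eta h\rho^{\beta+1-p}\,df=\int\eta h^p\rho^\beta\big(\beta\E(a,b)-R(a,b)\big)dx+\int h^p\rho^\beta(\sigma(b)-\sigma(a))\cdot\nabla\eta\,dx.
$$
By \eqref{alg1}, the first term on the right is nonpositive for small $\beta$. By \eqref{shell}, $\rho\asymp1+t$ and $|b-a|\le C|a|\,t/(1+t)$ in $S'$. Therefore,
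$$
M^{\beta+1-p}\mu_f(z,r/L)\le Ct(1+t)^{\beta-1}\le C\big((1+ct)^\beta-1\big),
$$
and (ii) follows.
\end{proof}

\begin{prop}\label{prop:nec}
Let $0\le\lambda\le\Lambda$, and let $w\in\W(\Omega)$ satisfy $-\Delta_pw=\lambda w^{p-1}-f$ and $0\le w\le h$. Then $K(f)\le C$.
\end{prop}
\begin{proof}
Testing with $w$ and with $h$, we get $\int_\Omega h\,df\le C$. Let us verify the other two conditions of Lemma \ref{lem:K} (iii).

\textit{Step 1.} We first remove the term $\lambda w^{p-1}$. Let $U=\Omega\cap B(y,r)$. Choose the units so that the ball has radius $1$ and $w\le C$ in its double. Then $\lambda$ becomes $\lambda r^p$, and $\|\nabla w\|_{L^p(U)}\le C$ by the Caccioppoli inequality. Let $v$ solve $\Delta_pv=f$ in $U$ with $v-w\in\W(U)$. Then $v\le w$ and $\int_U\E(\nabla w,\nabla v)\,dx\le Cr^p\|w-v\|_1$. This bounds $\|\nabla v\|_p$, and then \eqref{mon} gives
\begin{equation}\label{close}
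\|w-v\|_{W^{1,p}(U)}\le Cr^\gamma.
\end{equation}
Here and below, $r$ in error terms is the original radius.

\textit{Step 2.} Fix $x\in\Omega$. Put $s_j=32^{-j}d(x)/4$, $M_j=\sup_{B(x,s_j)}w$, and
$$
\omega_j=\big(s_j^{p-N}f(B(x,s_j/16))\big)^{\frac1{p-1}}.
$$
Apply Step 1 in $B(x,s_j)$, with $h(x)$ as the unit of values. By \ref{A} for $M_j-v$, we have $v\le M_j-c\omega_j$ in $B(x,s_j/16)$. Hence $(w-M_j+c\omega_j)^+\le w-v$ in this ball, and \ref{B} and \eqref{close} give
$$
M_{j+1}\le M_j-c\omega_j+Cs_j^\gamma h(x).
$$
Summation shows that $\mathbf W_f(x,d(x)/64)\le C\sum_j\omega_j\le Ch(x)$.

\textit{Step 3.} Let $z\in\partial\Omega$, let $r$ be small, and put $s=r/(5L^2)$. Using the bound $w\le h$ only in $\Omega(z,2r)$, we prove that
\begin{equation}\label{decay}
w\le\big(1-c\mu_f(z,s/2)+Cr^\gamma\big)h\quad\text{in }\Omega(z,\theta^3s).
\end{equation}
Rescale at $(z,r)$ and take $v$ from Step 1 for $U=\Omega(z,r)$. Since $0\le v^-\le w-v$,
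$$
\|\nabla v^-\|_p^p=\int_Uv^-\,df\le\int_U(w-v)\,df=-\int_U\sigma(\nabla v)\cdot\nabla(w-v)\,dx\le Cr^\gamma.
$$
The function $v^+$ is a subsolution, so $f'=\Delta_pv^+$ is a nonnegative measure. Testing $f'-f=\Delta_pv^-$ with $h$ times a cut-off function, we find that $\mu_{f'}(z,s)\ge c\mu_f(z,s/2)-Cr^\gamma$. Since $Q_{5Ls}\subset U$, Lemma \ref{lem:converse} (i) applies to $v^+$. Halving its constant $c$, we obtain a number $\alpha\in[1/2,1]$ such that
$$
v\le\alpha h\quad\text{in }V:=\Omega(z,s),\qquad\alpha\le1-c\mu_f(z,s/2)+Cr^\gamma.
$$

We have to transfer this bound from $v$ to $w$. Let $\tilde w$ solve $-\Delta_p\tilde w=\Lambda h^{p-1}$ in $V$ with the boundary values $\max\{w,\alpha h\}$. Then $\tilde w\ge w$ and $\tilde w\ge h/2$. As $K(\Lambda h^{p-1}\mathbf 1_V)\le Cr^\gamma$, comparison with the function from Proposition \ref{prop:barrier} gives $\tilde w\le2h$. Hence, by Lemma \ref{lem:local},
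$$
w\le\tilde w\le\tilde w_V+Cr^\gamma h\quad\text{in }\Omega(z,\theta^3s).
$$
Furthermore, $\alpha h\le\tilde w_V\le\ell:=(\alpha h+w-v)_V$. Test the equations for $\ell$ and $\alpha h$ with $\ell-\alpha h-(w-v)\in\W(V)$. By \eqref{close} and \eqref{mon}, we get $\|\ell-\alpha h\|_{L^p(V)}\le Cr^\gamma$. Thus \ref{C} implies that $\tilde w_V\le(\alpha+Cr^\gamma)h$ in $\Omega(z,\theta s)$, and \eqref{decay} follows.

\textit{Step 4.} Starting from a fixed small radius, define $s_j=r_j/(5L^2)$ and $2r_{j+1}=\theta^3s_j$. The numbers $m_j=\sup_{\Omega(z,2r_j)}w/h\le1$ do not increase. If $m_j=0$, then $f=0$ in $\Omega(z,2r_j)$. Otherwise, we apply \eqref{decay} to $w/m_j$ and $f/m_j^{p-1}$, and obtain
$$
c\mu_f(z,s_j/2)\le m_j^{p-2}(m_j-m_{j+1})+Cr_j^\gamma\le C(m_j^{p-1}-m_{j+1}^{p-1})+Cr_j^\gamma.
$$
Therefore, $\sum_j\mu_f(z,s_j/2)\le C$, and the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

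Write $F=\int_\Omega\varphi_1\,df$ and $H(v)=\|\nabla v\|_p^p-\lambda_1\|v\|_p^p\ge0$. By Corollary \ref{cor:h}, we may use $h$ and $K$ in place of $\varphi_1$ and $\K$. For $\lambda>\lambda_1$, the problem \eqref{D} has no nonnegative solution, as \eqref{pic} with $\psi=\varphi_1$ shows.

\begin{lemma}\label{lem:pos}
There are $\varepsilon\in(0,1)$ and $c>0$ with the following property. Let $\lambda\in[\lambda_1,\lambda_1+1]$, $K(f)\le\varepsilon$, and let $w\in\W(\Omega)$ satisfy
$$
-\Delta_pw\ge\lambda|w|^{p-2}w-f,\qquad\|w^+\|_p=1,\qquad H(w^+)\le\varepsilon.
$$
Then $w\ge c\varphi_1$.
\end{lemma}
\begin{proof}
By compactness and the simplicity of $\lambda_1$, $\|w^+-\varphi_1\|_p$ tends to $0$ uniformly as $\varepsilon\to0$. Hence so does the measure of $E=\{w<0\}$. Testing with $\zeta\min\{w^-/\delta,1\}$, where $0\le\zeta\in C_0^\infty(\Omega)$, and letting $\delta\to0$, we get $-\Delta_pw^-\le\lambda\mathbf 1_E(w^-)^{p-1}+f$. By Lemma \ref{lem:upper}, $(w^-)^{p-1}\le C\varepsilon h^{p-1}$. Consequently,
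$$
-\Delta_pw\ge\lambda_1(w^+)^{p-1}-f_1,\qquad f_1:=f+C\varepsilon h^{p-1},\quad K(f_1)\le C\varepsilon.
$$
Apply \ref{B} to $\varphi_1(x)-w$ in balls of a fixed small radius centred at $x\in\overline{B_0}$. For small $\varepsilon$, this gives $w\ge\frac12\min_{\overline{B_0}}\varphi_1$ in $B_0$. Thus $-\Delta_pw\ge c_1^{p-1}g-f_1$ with $c_1>0$ independent of $\varepsilon$. Proposition \ref{prop:barrier} and comparison yield $w\ge c_1h/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} {\rm(i)}]
Assume that $(\lambda-\lambda_1)K(f)\le c_0F$. Since $F\le CK(f)$, we have $\lambda-\lambda_1\le\varepsilon$ for small $c_0$. Let $u$ be a solution and $w=-u$. Then $w^+\not\equiv0$. The assertion is invariant under $(u,f)\mapsto(tu,t^{p-1}f)$, so we assume that $\|w^+\|_p=1$. Testing with $w^+$, we get
\begin{equation}\label{energy}
H(w^+)+\int_\Omega w^+\,df=\lambda-\lambda_1.
\end{equation}

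We do not yet know that the normalized source is small. Put $s=\min\{1,\varepsilon/K(f)\}$, and let $v$ minimize $H(v)+s\int_\Omega v\,df$ among nonnegative $v\in\W(\Omega)$ with $\|v\|_p=1$. By \eqref{energy}, the minimum is at most $\lambda-\lambda_1$. Comparing $v$ with $(v+t\zeta)/\|v+t\zeta\|_p$ for $\zeta\ge0$ and $t\to0+$, we see that $-\Delta_pv\ge\lambda_1v^{p-1}-sf$. Lemma \ref{lem:pos} gives $v\ge c\varphi_1$, and therefore
$$
\lambda-\lambda_1\ge csF.
$$
If $s<1$, then $(\lambda-\lambda_1)K(f)\ge c\varepsilon F$, which is impossible for $c_0<c\varepsilon$. Hence $K(f)\le\varepsilon$ and $\lambda-\lambda_1\ge cF$.

Now Lemma \ref{lem:pos} applies to $w$ itself. Together with Corollary \ref{cor:h}, it gives $w\asymp\varphi_1$. Testing with $\varphi_1^pw^{1-p}$ and using Picone's identity, we get $\lambda-\lambda_1\le\int_\Omega\varphi_1^pw^{1-p}\,df\le CF$. Thus $\lambda-\lambda_1\asymp F$ and $-u\asymp\varphi_1$, as required.
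\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} {\rm(ii)} and of \eqref{main}]
Let $\lambda\in(\lambda_1,\Lambda]$ and let $u$ be a solution which does not change sign. Then $w=-u\ge0$, and we normalize $\|w\|_p=1$. By Corollary \ref{cor:h} and Proposition \ref{prop:nec}, $w\le C\varphi_1$ and $K(f)\le C$. So it is enough to prove that
\begin{equation}\label{goal}
\lambda-\lambda_1\le CF.
\end{equation}
The test function used above is not admissible now, since $w$ may vanish.

We need only consider small $F$, and $o(1)$ refers to $F\to0$. First, $\|w-\varphi_1\|_p=o(1)$. Indeed, take such solutions $w_n$ with $F_n\to0$. By \eqref{energy}, a subsequence converges weakly in $\W(\Omega)$ to some $w_*$, and $|w_n-w_*|\le C\varphi_1$. Hence $\int_\Omega(w_n-w_*)\,df_n\to0$, and testing with $w_n-w_*$ shows that the convergence is strong. The limit is a normalized nonnegative eigenfunction, that is, $w_*=\varphi_1$.

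Put $\rho=w/\varphi_1$ and $E=\{\rho<1/4\}$. We claim that
\begin{equation}\label{hole}
\int_E\varphi_1^p\,dx\le o(1)(\lambda-\lambda_1).
\end{equation}
Let $\tau=\min\{(1/2-\rho)^+,1/4\}$, $q=\max\{1,2/p\}$, and $\zeta=\varphi_1\tau^q$. Write $a=\nabla\varphi_1$ and $e=\varphi_1\nabla\rho$. The expression $R(\nabla\zeta,\tau^qa)$ vanishes outside $\{1/4<\rho<1/2\}$. On this set, \eqref{alg1} gives
$$
R(\nabla\zeta,\tau^qa)\le C\tau^{(q-1)p}(\tau|a|+|e|)^{p-2}|e|^2\le C(|a|+|e|)^{p-2}|e|^2\le CR(\nabla w,\rho a).
$$
By Picone's identity and \eqref{energy}, integration yields $H(\zeta)\le CH(w)\le C(\lambda-\lambda_1)$. Since $|\{\zeta\ne0\}|=o(1)$, the Faber--Krahn inequality gives $\|\zeta\|_p^p\le o(1)H(\zeta)$, and \eqref{hole} follows.

Let $\phi=\varphi_1/4$ and $\psi=(\phi-w)^+$. Test the equations for $w$ and $\phi$ with
$$
\frac{\phi^p}{\max\{w,\phi\}^{p-1}}+M\psi\qquad\text{and}\qquad\phi+(M-p+1)\psi,
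$$
respectively, and subtract the second identity from the first. Outside $E$, the gradient terms are nonpositive by Picone's identity. In $E$, with $a=\nabla\phi$ and $b=\nabla w$, they equal
$$
(\sigma(b)-\sigma(a))\cdot a-(p-1)\sigma(a)\cdot(b-a)-M\E(a,b),
$$
which is nonpositive for large $M=M(p)$ by \eqref{alg2}. The remaining terms give
$$
(\lambda-\lambda_1)\int_{\Omega\setminus E}\phi^p\,dx\le C\int_E\varphi_1^p\,dx+CF.
$$
In view of \eqref{hole}, this proves \eqref{goal}, and hence assertion (ii).

Finally, \eqref{main} follows from (i), (ii), the bound $F\le C\K(f)$, and the solvability of \eqref{D} in $(\lambda_1,\lambda_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lemma \ref{lem:upper} with $E=\emptyset$ gives $\|v/h\|_\infty^{p-1}\le CK(f)$. Conversely, let $v\le h$. Then \ref{A} gives $\mathbf W_f(x,d(x)/3)\le Ch(x)$. From $\|\nabla v\|_p^p\le\int_\Omega h\,df\le C\|\nabla v\|_p^{p-1}$ we get $\int_\Omega h\,df\le C$.

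Fix $z\in\partial\Omega$, and put $s_j=5^{-j}r_1$ and $m_j=\inf_{Q_{s_j}}v/h\le1$. We have $m_j>0$ by the strong minimum principle and comparison in $\Omega\setminus\overline{B_0}$. Lemma \ref{lem:converse} (ii), applied to $v/m_j$ with $M=1/m_j$, gives
$$
\mu_f(z,s_{j+1}/L)\le C(m_{j+1}^\beta-m_j^\beta).
$$
Summing and using Lemma \ref{lem:K} (iii), we conclude that $K(f)\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
By boundary regularity and the Hopf lemma in $C^{1,\delta}$-domains, \cite{MS}, we have $\varphi_1\asymp h\asymp d$. Hence $\int_{\Omega(z,r)}\varphi_1^p\,dx\asymp r^{N+p}$, and the formula for $\K(f)$ follows from Fubini's theorem. Its first term is at most $\sup_z\int_\Omega|y-z|^{1-N}f\,dy\le C\|f\|_{L^{N,1}}$. Its second term is at most $C\|f\|_N$ by H\"older's inequality. For $z\in\partial\Omega$, the function $f(y)=\big(|y-z|\log(D/|y-z|)\big)^{-1}$ belongs to $L^N(\Omega)$ and makes the first term infinite.
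\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
By monotonicity, the principle holds for all bounded $f$ if and only if $K(1)<+\infty$. We have $\mu_1(z,r)\asymp r^ph_{z,r}^{1-p}$. The Wolff term of $K(1)$ is comparable to $\sup_\Omega d^ph^{1-p}\le C\sup\mu_1$. This gives \eqref{dini}.

A plane sector of opening $\omega\in(0,2\pi)$ carries a positive $p$-harmonic function which vanishes on its sides and is homogeneous of degree $k$. This degree decreases with $\omega$ and satisfies
$$
\frac\omega\pi=1-\frac{k-1}{\sqrt{k^2+k\,\frac{2-p}{p-1}}},
$$
see \cite{Ar}. By the boundary Harnack inequality, \cite{LN1}, $h$ is comparable to this function near a vertex of opening $\omega$, and to $d$ away from the vertices. Thus $h_{z,r}\asymp r^k$ at the vertex, and $h_{z,r}\ge cr^{\max\{k,1\}}$ for all nearby $z$. Therefore, \eqref{dini} holds if and only if $k<p/(p-1)$ at every vertex. The value $k=p/(p-1)$ corresponds to $\omega=\pi(1-1/\sqrt{2p})$.
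\end{proof}

\section{Discussion}\label{sec:disc}

We close with a few comments.

\begin{enumerate}
\item By \eqref{main}, the anti-maximum principle is uniform over a family of sources if and only if $\K(f)/\int_\Omega\varphi_1\,df$ is bounded on this family. This turns the sufficient condition of \cite{Bo} into a criterion.
\item The bound $\lambda_f^*$ of \cite{BDI} need not have the right order. Take $f\in L^N(\Omega)$ with $\K(f)=+\infty$, and $f_n=\min\{f,n\}$. Then $\K(f_n)\to+\infty$ by monotone convergence, so $\lambda_{f_n}\to\lambda_1$. On the other hand, passing to the limit in the minimizers gives $\liminf\lambda_{f_n}^*\ge\lambda_f^*>\lambda_1$.
\item Since $\Lambda$ is arbitrary, $\K(f)=+\infty$ implies that every solution changes sign for every $\lambda>\lambda_1$. This is the case for $f\equiv1$ in a square when $p\ge2$.
\item The dependence on $f$ in \eqref{main} is explicit and sharp, but we have not computed the constants depending on $p$ and $\Omega$. We also do not address sign-changing sources, the uniqueness of the negative solution, or whether $\lambda_f\le\lambda_2$ always holds.
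\end{enumerate}

\end{document}
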